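# The one-cut covariance formula from the FKG inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cunden–Mezzadri–Vivo formula for the limiting covariances of power traces in one-cut β-ensembles, starting from the Gibbs measure. By the FKG inequality, the nonlinear term of the loop equation contributes at most a vanishing multiple of the variance of the trace, plus o(1). One application of the equation therefore suffices. The proof covers every β > 0 and every convex C² potential, with soft or hard edges.

## 1. Statement and background

Let Λ ⊂ ℝ be an interval and let V ∈ C²(Λ) be convex, with V → +∞ at each end of Λ that does not belong to Λ. For β > 0, let (x₁,…,x_N) ∈ Λ^N have density proportional to

$$\prod_{i<j}|x_i-x_j|^\beta\prod_i e^{-\beta NV(x_i)}.$$

This includes the Gaussian, Wishart and Jacobi ensembles, with or without hard edges. The equilibrium measure μ minimizes

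$$\mathcal E(\nu)=\int V\,d\nu-\tfrac12\iint\log|x-y|\,d\nu(x)\,d\nu(y)$$

over probability measures on Λ. Its support is an interval [a,b]. Write ν(f) = ∫f dν and

$$S_f=\sum_i f(x_i),\qquad \sigma(x)=(x-a)(b-x),\qquad d\omega=\frac{\mathbf 1_{(a,b)}\,dx}{\pi\sqrt{\sigma}},$$

$$Df(x,y)=\frac{f(x)-f(y)}{x-y},\qquad Qf(x)=\int Df(x,y)\,d\omega(y).$$

**Theorem.** *For all polynomials f and g,*

$$\lim_{N\to\infty}\beta\operatorname{Cov}(S_f,S_g)=\alpha(f,g):=\int\sigma\,(Qf)\,g'\,d\omega. \tag{1}$$

*The numbers α_{k,l} = α(x^k,x^l) have the generating function*

$$\sum_{k,l\ge0}\alpha_{k,l}z^k\zeta^l=\frac{z\zeta}{(z-\zeta)^2}\left[\frac{2abz\zeta-(a+b)(z+\zeta)+2}{2\sqrt{(1-az)(1-bz)(1-a\zeta)(1-b\zeta)}}-1\right]. \tag{2}$$

Dividing (2) by β gives the main theorem of [CMV].

### Previous proofs

The proof in [CMV] is a residue calculation that starts from the universal two-point kernel of the physics literature [AJM, BZ, Be]. That kernel is equivalent to (1), so it contains the difficulty. In [CMV] it is justified by formally exchanging N → ∞ with a derivative in V.

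The main rigorous proofs of (1) for general β are the following.

- Johansson [J] treats polynomial V by loop equations. Borot and Guionnet [BG] treat analytic off-critical V, allowing hard edges.
- Bekerman, Leblé and Serfaty [BLS] treat V ∈ C⁶(ℝ) by a change of variables.
- Lambert, Ledoux and Webb [LLW] (C⁸) and Angst, Herry, Malicet and Poly [AHMP] (C⁷) use Stein's method and eigenvalue rigidity.
- Dworaczek Guera, Memin and Pain [DMP] treat the potentials |x|^p, p ≥ 2, through an optimal local law.

In each, the main work is to control a term quadratic in the fluctuations. The simplest general route I know, summarized in [DMP, §1.4], first proves quantitative concentration and excludes outliers. It then decomposes the quadratic term into products of linear statistics and bootstraps. For uniformly convex V, concentration of measure gives a shortcut [BG]. This misses the square Wishart ensemble (V linear) and the Jacobi ensemble with V = 0.

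### What is new

We replace that work by one correlation inequality. No rate of convergence to μ, outlier estimate near the edges, decomposition, bootstrap or local law is needed. The same inequality removes the boundary terms, so all types of edge are handled together. This includes a soft edge lying exactly at an end of Λ, which [BG] excludes. As far as I know, the result for all convex C² potentials is also new.

The individual ingredients are known. Positive association of ordered eigenvalues appears in [DH] for Wishart matrices and in [BKM] for general β-ensembles. Inequality (3) is Newman's [N]. The loop equation is used as in [J], and Step 3 is an algebraic form of Tricomi's inversion.

**On regularity.** The paper [CMV] assumes convexity and differentiates V without naming a smoothness class. I take the class to be C². For rougher convex V, I do not prove that the limit exists, and neither does [CMV]. Their passage from the kernel to (2) is reproved in Step 5 with no assumption on V.

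## 2. Standard inputs

**(A) Potential theory** [ST, Theorem I.1.3 and Lemma I.1.8]. The measure μ has finite logarithmic energy. Outside a set of capacity zero, the function V(x) − ∫log|x−y| dμ(y) equals a constant on [a,b] and is at least that constant on Λ. If two compactly supported finite-energy measures have equal mass and their difference has zero energy, they are equal.

**(B) The FKG inequality** [FKG, KR]. Suppose a density p on a product of intervals satisfies p(x∨y)p(x∧y) ≥ p(x)p(y). Then any two bounded, coordinatewise nondecreasing functions have nonnegative covariance.

**(C) The law of large numbers.** We may assume that Λ = [c,d] is compact. The empirical measure L = N⁻¹∑δ_{x_i} lies outside any fixed weak neighbourhood of μ with probability o(N⁻²).

The usual short proofs of both statements in (C) are in the appendix. From now on Λ = [c,d], and ‖·‖ is the supremum norm on Λ. Since Df(x,y) = ∫₀¹ f′(y+t(x−y)) dt, both D and Q map C^{k+1} continuously to C^k.

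## 3. Proof of the theorem

In Step 3 we assume V ∈ C⁴. Section 4 removes this assumption by mollification. Put

$$T=\sum_i x_i,\qquad v_N=\operatorname{Var}T.$$

### Step 1. The trace controls all covariances

The ordered particles have a density on [c,d]^N proportional to

$$\prod_{i<j}(x_j-x_i)_+^\beta\prod_ie^{-\beta NV(x_i)}.$$

Each factor satisfies the condition in (B). The only nontrivial case is s ≤ s′ < t ≤ t′, where

$$(t-s)(t'-s')-(t'-s)(t-s')=(t'-t)(s'-s)\ge0.$$

So nondecreasing symmetric functions of the particles have nonnegative covariance.

Let F and G be symmetric, with Lipschitz constants m and n for the norm |x|₁ = ∑|x_i|. Then mT ± F and nT ± G are nondecreasing. Adding Cov(mT+F, nT−G) ≥ 0 to Cov(mT−F, nT+G) ≥ 0, and then changing the sign of F, gives

$$|\operatorname{Cov}(F,G)|\le \operatorname{Lip}(F)\operatorname{Lip}(G)\,v_N. \tag{3}$$

### Step 2. The loop equation

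Fix ψ ∈ C² and a polynomial g. Put G = S_g, so that Lip(G) ≤ ‖g′‖. Define

$$\Xi\psi(x)=V'(x)\psi(x)-\int D\psi(x,y)\,d\mu(y),$$

$$R=\frac N2\iint D\psi\;d(L-\mu)^{\otimes2}+\Big(\frac1\beta-\frac12\Big)L(\psi').$$

Let p be the density of the unordered particles. Since β > 0, it is absolutely continuous in each variable, with integrable partial derivatives. Differentiating and expanding L around μ gives

$$\frac1{\beta Np}\sum_i\partial_i\big(\psi(x_i)p\big)=\frac N2\iint D\psi\,dL^{\otimes2}-NL(V'\psi)+\Big(\frac1\beta-\frac12\Big)L(\psi')=R-S_{\Xi\psi}+\text{const}.$$

Multiply by (G − 𝔼G)p and integrate by parts:

$$\operatorname{Cov}(S_{\Xi\psi}-R,G)+\psi(c)K_c(G)+\psi(d)K_d(G)=\beta^{-1}\,\mathbb E L(\psi g'). \tag{4}$$

Because p is continuous, the boundary terms can be written as

$$K_c(G)=\lim_{\varepsilon\downarrow0}\frac{\operatorname{Cov}(\#\{i:x_i>c+\varepsilon\},G)}{\beta N\varepsilon},\qquad K_d(G)=\lim_{\varepsilon\downarrow0}\frac{\operatorname{Cov}(\#\{i:x_i>d-\varepsilon\},G)}{\beta N\varepsilon}.$$

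Both counting functions are nondecreasing, and so are ‖g′‖T ± G. Hence, for K = K_c and K = K_d,

$$K(T)\ge0,\qquad |K(G)|\le\|g'\|\,K(T). \tag{5}$$

**The term R is negligible.** Fix ε > 0. Let Ω be the set of configurations for which

$$\sup_s\Big|\int\partial_sD\psi(s,t)\,d(L-\mu)(t)\Big|<\varepsilon.$$

The integrand is continuous on [c,d]², so this condition defines a weak neighbourhood of μ. By (C), ℙ(Ω^c) = o(N⁻²).

Take x, y ∈ Ω, with empirical measures L_x and L_y. By the difference of squares, the values of the quadratic part of R at x and y differ by

$$\sum_i\big(\varphi(x_i)-\varphi(y_i)\big),\qquad \varphi(s)=\tfrac12\int D\psi(s,t)\,d(L_x+L_y-2\mu)(t).$$

Here ‖φ′‖ ≤ ε. The other part of R is O(1/N)-Lipschitz. So R is 2ε-Lipschitz on Ω for large N.

The function R̃(x) = inf_{y∈Ω}(R(y) + 2ε|x−y|₁) is symmetric, is 2ε-Lipschitz everywhere, and equals R on Ω. Since R, R̃ and G are O(N), inequality (3) gives

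$$|\operatorname{Cov}(R,G)|\le2\varepsilon\|g'\|\,v_N+o(1).$$

As ε is arbitrary, (4) becomes

$$\operatorname{Cov}(S_{\Xi\psi},G)+\psi(c)K_c(G)+\psi(d)K_d(G)=\beta^{-1}\mu(\psi g')+o(1+v_N). \tag{6}$$

### Step 3. Solving Ξψ = f + const

For real z ∉ [a,b], let f_z(x) = 1/(z−x) and r(z) = ±√((z−a)(z−b)), with the sign of z − b. We use two classical facts about the arcsine law: ω(f_z) = 1/r(z), and the continuous function u(x) = ∫log|x−y| dω(y) is constant on [a,b]. Outside [a,b] we have u′ = 1/r.

For z ∉ [c,d], direct computation gives

$$Qf_z=f_z/r(z),\qquad \sigma f_z=x+z-a-b-r(z)^2f_z. \tag{7}$$

Hence Q(σQf_z) = 1/r(z) − f_z. Expanding in 1/z, we obtain

$$Q(\sigma Qf)=\omega(f)-f \tag{8}$$

for polynomials f, and by density for all f ∈ C².

**The equilibrium measure.** Put h = σQV′ + q, where q is affine with slope −ω(V′) and is normalized by ω(h) = 1. By (8), Qh = −V′. Consider

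$$\Phi(x):=V(x)-\int\log|x-y|\,h(y)\,d\omega(y)=V(x)-h(x)u(x)+\int\big(h(x)-h(y)\big)\log|x-y|\,d\omega(y).$$

Differentiating the last expression gives Φ′ = V′ − hu′ + Qh = −hu′, that is,

$$\Phi(x)=\Phi(a)-\int_a^xh(t)u'(t)\,dt. \tag{9}$$

So Φ is constant on [a,b]. By (A), the potential of μ − hω is constant there outside a set of capacity zero. This signed measure has mass zero, hence energy zero, and therefore **μ = hω**.

In particular h(a) ≥ 0 and h(b) ≥ 0. If h(b) > 0 then b = d, since otherwise (9) makes Φ decrease just to the right of b, contradicting (A). Likewise, h(a) > 0 forces a = c.

**The function w = σ/h extends to a nonnegative C² function on [c,d].** Put A = h(a)/(b−a) and B = h(b)/(b−a), so that q = A(b−x) + B(x−a). Then w equals

$$\frac1{QV'},\qquad\frac{x-a}{(x-a)QV'+A},\qquad\frac{b-x}{(b-x)QV'+B},\qquad\text{or}\qquad\frac{\sigma}{\sigma QV'+q}, \tag{10}$$

according as neither of A and B, only A, only B, or both are positive. Convexity gives QV′ ≥ 0, so the last three denominators are positive on [c,d]. In the first case, a zero of QV′ would make V′ constant on [a,b]. Then h would vanish on [a,b], contradicting ω(h) = 1.

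**The solution.** For smooth f, take ψ = wQf, so that ψh = σQf. The product rule for divided differences gives ∫Dψ(·,y)h(y) dω(y) = Q(ψh) − ψQh. Therefore

$$\Xi\psi=\psi\,(V'+Qh)-Q(\sigma Qf)=f-\omega(f)\quad\text{on all of }[c,d]. \tag{11}$$

Also μ(ψg′) = α(f,g), in which V no longer appears. Thus (6) reads

$$\operatorname{Cov}(S_f,S_g)+(wQf)(c)\,K_c(S_g)+(wQf)(d)\,K_d(S_g)=\beta^{-1}\alpha(f,g)+o(1+v_N). \tag{12}$$

### Step 4. Proof of (1)

Take f(x) = g(x) = x in (12). Then Qf = 1, and the boundary terms are nonnegative by (5). So v_N ≤ O(1) + o(v_N), which means that **v_N is bounded**. The error in (12) is therefore o(1).

Next take g(x) = x and f = f_z with z > d. The function f_z is increasing and Qf_z = f_z/r(z) is positive. So all three terms on the left of (12) are nonnegative. Keep only the third and multiply by (z−d)r(z):

$$\limsup_{N\to\infty}\,w(d)K_d(T)\le\frac{z-d}\beta\int\frac{\sigma(x)}{z-x}\,d\omega(x)\le\frac{(z-d)(b-a)}\beta .$$

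Letting z ↓ d shows that w(d)K_d(T) → 0. In the same way, z ↑ c gives w(c)K_c(T) → 0. By (5), the boundary terms in (12) tend to zero for all f and g. This proves (1).

### Step 5. Proof of (2)

By (7), ω(σf_s) = s − (a+b)/2 − r(s). Since f_s f_t = (f_s − f_t)/(t−s),

$$\omega(\sigma f_sf_t)=\frac{r(t)-r(s)}{t-s}-1.$$

Now use Qf_s = f_s/r(s) and f_t′ = −∂_t f_t. For large s ≠ t,

$$\sum_{k,l\ge0}\frac{\alpha_{k,l}}{s^{k+1}t^{l+1}}=\alpha(f_s,f_t)=-\frac1{r(s)}\,\partial_t\frac{r(t)-r(s)}{t-s}=\frac1{(s-t)^2}\left[\frac{st-\frac{a+b}2(s+t)+ab}{r(s)r(t)}-1\right].$$

Setting s = 1/z and t = 1/ζ gives (2). ∎

The principal-value double integral from which [CMV] start is exactly α(x^l,x^k), because p.v.∫dω(y)/(y−x) = 0 on (a,b). So Step 5 alone replaces their residue calculation.

## 4. From C⁴ to C²

Let V ∈ C². Steps 1 and 2 are unchanged. Identity (9) holds for any smooth V and any fixed interval [a,b], and it passes to C² limits. So μ = hω and (10) still hold, with w now merely continuous. We only need to recover (12).

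Taking ψ = 1 and G = T in (4) gives

$$\operatorname{Cov}(S_{V'},T)+K_c(T)+K_d(T)=1/\beta.$$

All three terms are nonnegative, so K_c(T) and K_d(T) are bounded. It therefore suffices to find, for each smooth f, functions ψ_δ ∈ C² with

$$\|\psi_\delta-wQf\|\to0,\qquad\|(\Xi\psi_\delta-f)'\|\to0\qquad(\delta\to0). \tag{13}$$

Indeed, by (3) and (5), equation (6) for ψ_δ then gives (12) up to an additional error of at most ε(δ)(1+v_N), where ε(δ) → 0.

Extend V′ to a compactly supported C¹ function and mollify it at scale δ. Add a constant so that the result W satisfies ω(W) = ω(V′). With e = V′ − W, we have

$$\|e\|\lesssim\delta,\qquad\|e'\|\to0,\qquad\|W^{(k+1)}\|\lesssim\delta^{-k}\quad(k=0,1,2).$$

Define w_δ by (10) with QW in place of QV′, and set ψ_δ = w_δQf. Since ‖Qe‖ ≤ ‖e′‖, this is smooth for small δ, and the first limit in (13) holds. The computation (11), with W and σQW + q in place of V′ and h, gives

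$$\Xi\psi_\delta-f+\omega(f)=e\psi_\delta-\int D\psi_\delta(\cdot,y)\,\sigma(y)\,Qe(y)\,d\omega(y). \tag{14}$$

The integral formula for Dφ, with one integration by parts when k ≥ 1, yields

$$|\partial_x^kD\varphi(x,y)|\le\frac{2\|\varphi^{(k)}\|+\delta\|\varphi^{(k+1)}\|}{\delta+|x-y|}. \tag{15}$$

An interval of length t has ω-mass O(√t), so

$$I(x):=\int\frac{d\omega(y)}{\delta+|x-y|}\lesssim\delta^{-1/2}.$$

Applying (15) to e and W, and using the chain rule, we get

$$|Qe|\lesssim\delta I,\qquad\|\psi_\delta'\|\lesssim\delta^{-1/2},\qquad\|\psi_\delta''\|\lesssim\delta^{-3/2}.$$

In particular ‖(eψ_δ)′‖ → 0.

For y, t ∈ [a,b] we have √σ(y) ≤ √σ(t) + C|y−t|^{1/2}. By Cauchy–Schwarz,

$$\sqrt{\sigma(y)}\,I(y)\lesssim\log(1/\delta)+I(y)^{1/2}\lesssim\delta^{-1/4}.$$

By (15) for ψ_δ, the derivative of the integral in (14) is therefore at most a constant times

$$\int_a^b\frac{\delta^{-1/2}}{\delta+|x-y|}\,\delta^{3/4}\,dy\lesssim\delta^{1/4}\log(1/\delta).$$

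This proves (13), and hence (12). Steps 4 and 5 apply unchanged. ∎

## Appendix. Proof of (C)

Both arguments are standard; compare [J, BAG].

**Reduction to a compact interval.** Given the other particles, x₁ has density proportional to e^{−βNV(x)}∏_{j≥2}|x−x_j|^β. Bound this above using |x−y| ≤ (1+|x|)(1+|y|). Bound its integral below using Jensen's inequality on [a,b] and

$$\frac1{b-a}\int_a^b\log|x-y|\,dx\ge\log(1+|y|)-C.$$

It follows that the density of x₁ is at most exp(−βN[V(x) − log(1+|x|) − C′]).

The bracket tends to +∞ at every omitted end of Λ. By convexity it grows at least linearly at an infinite end. So there is a compact interval with [a,b] ⊂ [c,d] ⊂ Λ such that, for every k,

$$\mathbb E\big[(1+|x_1|)^k;\ x_1\notin[c,d]\big]=O(e^{-N}).$$

By Cauchy–Schwarz, conditioning all particles to lie in [c,d] changes covariances of polynomial statistics by o(1). The conditioned law is the ensemble on [c,d], whose equilibrium measure is still μ.

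**The probability bound.** Let U be an open weak neighbourhood of μ. Define 𝓔_M by replacing −log|x−y| in 𝓔 with min(M, −log|x−y|). These functionals are weakly continuous and increase to 𝓔. The set U^c is compact and μ is the unique minimizer of 𝓔. Hence 𝓔_M ≥ 𝓔(μ) + η on U^c for some M and some η > 0.

Write the density as Z⁻¹e^{−βH}, where H = −∑_{i<j} log|x_i−x_j| + N∑V(x_i). Then H ≥ N²𝓔_M(L) − NM/2.

The identification μ = hω in Step 3 is deterministic and shows that μ has finite entropy. Jensen's inequality with respect to μ^{⊗N} therefore gives log Z ≥ −βN²𝓔(μ) − O(N). Thus

$$\mathbb P(L\notin U)\le e^{-\beta\eta N^2+O(N)}.\qquad∎$$
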